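# The High-SNR Capacity of the Bandlimited Optical Intensity Channel to Within 0.63 dB

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bandlimited optical intensity channel (BLOIC) with bandwidth $W$, white Gaussian noise, and an average power constraint. We prove that its capacity is at least $W\log(1+\eta\,\mathrm{SNR}^2)$ at every SNR and equals $W\log(\eta\,\mathrm{SNR}^2)+o(1)$ at high SNR. The constant $\eta$ is given by the asymptotic volume of the set of nonnegative trigonometric polynomials, and we prove that $1/4\le\eta\le1/3$. This narrows the high-SNR gap of Zhou and Zhang from 4.34 dB to less than 0.63 dB. It also proves their conjecture that nonnegativity between the sampling instants causes a strict loss relative to the discrete-time channel. The exact value of $\eta$ remains open.

## I. Introduction

### A. Background and Related Work

In intensity modulation with direct detection, the input is nonnegative and its cost is its mean. For the discrete-time channel with Gaussian noise, the high-SNR capacity is known [2], [3]. A bandlimited input must also be nonnegative between samples, and this makes the problem much harder.

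Zhou and Zhang [1] placed the high-SNR capacity of the average-power-limited BLOIC between expressions of the form $W\log(\eta\,\mathrm{SNR}^2)$ with $\eta=1/(2\pi e)$ and $\eta=e/(2\pi)$. Their lower bound uses pulse amplitude modulation (PAM) with independent and identically distributed (i.i.d.) symbols. Their upper bound is the discrete-time one. They made two conjectures:

1. I.i.d. Nyquist rate PAM cannot improve on $1/(2\pi e)$.
2. The true constant exists and is strictly below $e/(2\pi)$.

Building on You and Kahn [4], they suggested approaching the second through the volume of the nonnegative trigonometric polynomials.

Wang, Zhou, and Zhang [5] later optimized PAM bounds numerically over families of pulses and revisited the first conjecture. Volumes of amplitude-limited signal sets were studied in [6], [7]. The numerical estimates of Peleg and Shamai [7] for the peak-limited channel correspond, after a bias is added, to a constant of about $0.15$ here. We know of no earlier improvement of the upper constant $e/(2\pi)$.

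### B. Channel Model and Motivation

The channel is $Y(t)=X(t)+Z(t)$, with bandwidth $W$, one-sided noise density $N_0$, and average power at most $\mathcal E$. We measure time in Nyquist intervals and amplitude in noise standard deviations, and write
$$s=\mathrm{SNR}=\mathcal E/\sqrt{N_0W}.$$
A random waveform $X$ is *admissible* if its paths are continuous, nonnegative, and tempered, with spectrum in $[-\frac12,\frac12]$, and
$$\limsup_{T\to\infty}\frac1{2T}\,\mathrm E\int_{-T}^TX(t)\,dt\le s .$$
The output samples are $Y_j=X(j)+Z_j$, with $Z_j$ i.i.d. standard Gaussian. Let $I_n$ be the mutual information between the input and output samples with $|j|\le n$.

As in [1], the capacity is $2W$ times the supremum of the limit of $I_n/(2n+1)$. We write $\underline{\mathcal C}$ and $\overline{\mathcal C}$ for the versions with the lower and upper limit, and $\mathcal C$ in statements valid for both. Logarithms are natural.

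PAM obtains nonnegativity from the pulse shape or from a bias, and both are costly. We use spectral factorization, which parametrizes all positive signals.

### C. Our Contribution

We prove that the high-SNR constant exists, identify it with a volume exponent, and place it in $[1/4,1/3]$ (Theorem 5). In particular, $\mathcal C\ge W\log(1+s^2/4)$ at every SNR. We also show that the PAM method of [1], [5] cannot reach $1/4$ with any pulse or symbol distribution (Proposition 1).

Section II presents the results, Section III compares them with earlier bounds, and Section IV discusses what remains open. The longer proofs are in the appendices.

## II. Methods and Results

### A. Preliminaries and Basic Methods

Consider real trigonometric polynomials $P(\theta)=\sum_{|k|\le K}c_ke^{ik\theta}$, and put $N=2K+1$. Define
$$V_K=\mathrm{Vol}\{(c_1,\dots,c_K)\in\mathbb C^K:\ c_0=1,\ P\ge0\},\qquad \eta_K=\frac{2K}{\pi e}V_K^{1/K}.$$
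This set is the region $\Upsilon^K$ of [1]. Let $\underline\eta$ and $\overline\eta$ be the lower and upper limits of $\eta_K$.

For $q\in\mathbb C^{K+1}$, write $q(z)=\sum_{k=0}^Kq_kz^k$ and $\tilde q(z)=\sum_{k=0}^K\bar q_{K-k}z^k$. Call $q$ *stable* if it has no zeros in $|z|\le1$. Then $q=q_0\prod_{i=1}^K(1-z_iz)$ with $|z_i|<1$, and we set
$$r_K(q)=|q_0|^{2K}\prod_{i,j}(1-z_i\bar z_j).$$
This is the modulus of the resultant of $q$ and $\tilde q$. For unstable $q$, set $r_K(q)=0$. The function $r_K$ is continuous and at most $2^{K^2}|q_0|^{2K}$.

The first lemma collects consequences of the Fejér–Riesz theorem and the Schur–Cohn recursion [8]. Here $\|q\|^2=\sum_k|q_k|^2$.

**Lemma 1.**

(a) With $Q=1+\sum_{k=1}^Ka_kz^k$,
$$V_K=\int_{\mathbb C^K}r_K(Q)\|Q\|^{-2N}da=\frac1{\pi(2K)!}\int_{\mathbb C^{K+1}}r_K(q)e^{-\|q\|^2}dq .$$

(b) For complex $|\varepsilon|<1$, the map $q\mapsto(q+\varepsilon\tilde q)/\sqrt{1-|\varepsilon|^2}$ preserves $r_K$ and Lebesgue measure. Also, $r_K(q_0,\dots,q_{K-1},0)=|q_0|^2r_{K-1}(q_0,\dots,q_{K-1})$.

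(c) Let $Q_0=1$ and $Q_j(z)=Q_{j-1}(z)+\alpha_jz^j\overline{Q_{j-1}(1/\bar z)}$. Then $\alpha\mapsto Q_K$ maps the unit polydisc bijectively onto the stable polynomials with constant term one, and
$$r_K(Q_K)\,da=\prod_{j=1}^K(1-|\alpha_j|^2)^{2j-1}d\alpha .$$

*Proof.* See Appendix A. ∎

Let $h(P)$ denote the differential entropy of the $N$ equally spaced samples of a random polynomial $P$.

**Lemma 2.** The maximum of $h(P)$ over nonnegative $P$ of degree at most $K$ with $\mathrm Ec_0\le m$ is
$$\frac N2\log(2\pi e\,m^2)+K\log\eta_K+O(\log K).$$
It is attained by a distribution with $\mathrm EP(\theta)=m$ for all $\theta$.

*Proof.* The maximizer has density proportional to $e^{-Nc_0/m}$ on the cone $P\ge0$. It is shift invariant and has $\mathrm Ec_0=m$. The volume element of the samples is $N^{N/2}2^K\,dc_0\prod_{k\ge1} d^2c_k$. The entropy is therefore $N+\log\big(N^{N/2}2^K(m/N)^N(2K)!\,V_K\big)$, and Stirling's formula gives the claim. ∎

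Let $\gamma(u)=(1+u)\log(1+u)-u\log u$, the largest entropy of a nonnegative integer variable with mean $u$. Put $\Delta(u)=\gamma(2u)+2u$, which tends to zero with $u$. Write $Z^{(v)}$ for an independent vector of i.i.d. Gaussian noise of variance $v$.

**Lemma 3.** If $U,U'\in\mathbb R^n$ are random and $\mathrm E\|U-U'\|_1\le n\epsilon$, then
$$I(U;U+Z^{(v+\delta)})\le I(U;U'+Z^{(v)})+n\Delta(\epsilon/\sqrt\delta).$$

*Proof.* See Appendix A. ∎

### B. Capacity Lower Bounds

**Theorem 1.** For every $K\ge1$,
$$V_K\ge\prod_{j=1}^K\frac{\pi}{2K+2j+1}.$$
Consequently $\underline\eta\ge1/4$.

*Proof.* Put $m_j=N+2j$. Let the $\alpha_j$ be independent, with densities $(m_j/\pi)(1-|\alpha_j|^2)^{m_j-1}$ on the unit disc. Then
$$\mathrm E\log(1-|\alpha_j|^2)=-\frac1{m_j},\qquad \mathrm E|\alpha_j|^2=\frac1{m_j+1}.$$
The phase of $\alpha_j$ is uniform, so the recursion gives $\mathrm E\|Q_j\|^2=(1+\mathrm E|\alpha_j|^2)\,\mathrm E\|Q_{j-1}\|^2$. Hence
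$$\mathrm E\log\|Q_K\|^2\le\log \mathrm E\|Q_K\|^2\le\sum_j\frac1{m_j}.$$
By Lemma 1 and Jensen's inequality,
$$V_K=\prod_j\frac\pi{m_j}\cdot\mathrm E\Big[\Big(\|Q_K\|^2\prod_j(1-|\alpha_j|^2)\Big)^{-N}\Big]\ge\prod_j\frac\pi{m_j}.$$
Finally, $K(\prod_j\pi/m_j)^{1/K}\to\frac\pi2\exp\big(-\int_0^1\log(1+x)\,dx\big)=\pi e/8$. ∎

Independent coefficients of this type are familiar from circular random matrix ensembles [9]. The next result joins periodic blocks into a strictly bandlimited input.

**Theorem 2.** For every $s>0$, $\ \underline{\mathcal C}\ge W\log(1+\overline\eta s^2)$.

*Proof.* See Appendix B. ∎

### C. Capacity Upper Bounds

Set $p_0=1$ and
$$p_K(x)=\int_{\mathbb C^K}r_K(\sqrt x,q_1,\dots,q_K)\,e^{-|q_1|^2-\dots-|q_K|^2}\,dq_1\cdots dq_K .$$
The main step is a comparison between consecutive degrees.

**Lemma 4.** For $K\ge1$ and $t>0$,
$$p_K(t)\le\pi e^{-t}\int_0^txe^xp_{K-1}(x)\,dx .$$

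*Proof.* See Appendix C. ∎

The proof combines the symmetry in Lemma 1(b) with Hörmander's $L^2$ estimate [10]. The use of a circle symmetry together with that estimate goes back to Berndtsson [11]. Gaining a factor of two by applying the estimate a second time is a complex version of an argument of Cordero-Erausquin, Fradelizi, and Maurey [12].

**Theorem 3.** For every $K\ge1$,
$$V_K\le\frac\pi4\cdot\frac{(\pi/6)^{K-1}}{(K-1)!}.$$
Consequently $\overline\eta\le1/3$.

*Proof.* Induction on Lemma 4 gives
$$p_K(t)\le\frac{\pi^Ke^{-t}}{2^{K-1}(K-1)!}\int_0^txe^x(t^2-x^2)^{K-1}dx .$$
By Lemma 1(a), $(2K)!\,V_K=\int_0^\infty e^{-t}p_K(t)\,dt$. Substituting $x=ut$ and integrating over $t$ yields
$$V_K\le\frac{\pi^K}{2^{K-1}(K-1)!}\int_0^1\Big(\frac{1-u^2}{(2-u)^2}\Big)^{K-1}\frac{u\,du}{(2-u)^3}.$$
Now $(2-u)^2-3(1-u^2)=(2u-1)^2\ge0$, so the fraction in parentheses is at most $1/3$. Also $\int_0^1u(2-u)^{-3}du=1/4$. This proves the bound, and Stirling's formula gives $\limsup KV_K^{1/K}\le\pi e/6$. ∎

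**Theorem 4.** There is an absolute constant $c$ such that, for all $s>0$ and $A\ge1$,
$$\underline{\mathcal C}\le W\log\big(\underline\eta\,(s+cA)^2\big)+2W\gamma(c/A).$$
The same inequality holds with $\overline{\mathcal C}$ and $\overline\eta$.

*Proof.* See Appendix D. ∎

### D. The High-SNR Capacity

**Theorem 5.** The limit $\eta=\lim_K\eta_K$ exists and satisfies
$$\frac14\le\eta\le\frac13 .$$
Moreover, $\mathcal C\ge W\log(1+\eta s^2)$ for all $s>0$, and as $s\to\infty$,
$$\mathcal C=W\big[\log(\eta s^2)+O(s^{-1/2}\log s)\big].$$

*Proof.* Take $A=\sqrt s$ in Theorem 4 and compare with Theorem 2 as $s\to\infty$. This gives $\overline\eta\le\underline\eta$, so the limit exists. The remaining statements follow from Theorems 1–4. ∎

Conjecture 2 of [1] asserts that $\mathcal C-2W\log\big(\rho\sqrt{e/2\pi}\,s\big)\to0$ for some $\rho<1$. Taking $\rho^2=2\pi\eta/e$ gives the following.

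**Corollary 1.** Conjecture 2 of [1] is true, with
$$0.760<\sqrt{\frac{\pi}{2e}}\le\rho\le\sqrt{\frac{2\pi}{3e}}<0.878 .$$

## III. Comparisons of Bounds

Decibels refer to $10\log_{10}s$, as in [1].

| | Lower bound on $\eta$ | Upper bound on $\eta$ | Gap in SNR | Gap in bit/s/Hz |
|---|---|---|---|---|
| [1] | $1/(2\pi e)\approx0.059$ | $e/(2\pi)\approx0.433$ | 4.34 dB | 2.89 |
| Theorem 5 | $1/4$ | $1/3$ | 0.625 dB | 0.415 |

The achievable rate improves by 3.15 dB at high SNR. The loss relative to the discrete-time channel lies between 0.56 dB and 1.20 dB.

The bound $W\log(1+s^2/4)$ also exceeds the Exp-S2-IFS and Unif-PL-IFS bounds of [1] at every SNR, because $e/(4\pi)$ and $2/(\pi e)$ are below $1/4$. We claim no improvement over the geometric-input bound of [1] at low SNR.

To compare with all i.i.d. Nyquist rate PAM bounds at once, consider admissible inputs $d+\sum_iX_ig(t-i)$. Here $d$ is a constant bias, and $g\in L^1$ is real and bandlimited with $\int g=1$. By [1, Lemma 2], such an input achieves at least
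$$W\log\Big(1+\frac{\mathcal Ge^{2h(X_0)}}{2\pi e}\Big),\qquad \mathcal G=\exp\Big(2\int_0^1\log|\hat g(\xi/2)|\,d\xi\Big).$$
Let $\eta_{\rm PAM}$ be the supremum of $\mathcal Ge^{2h(X_0)}/(2\pi es^2)$ over these inputs.

**Proposition 1.** $\ 1/(2\pi e)<\eta_{\rm PAM}<0.235$.

*Proof.* See Appendix E. ∎

The right inequality shows that Theorem 5 lies beyond the PAM method of [1], [5]. The left inequality shows that Conjecture 1 of [1] is false. In view of the numerical study in [5], we claim no priority for that conclusion.

## IV. Discussions and Open Problems

Theorem 5 characterizes the high-SNR capacity through a limit of volumes, but we have not evaluated that limit. Each volume bound has an identifiable source of loss. Theorem 1 uses independent $\alpha_j$, whereas they are dependent under the entropy-maximizing distribution. Lemma 4 uses only the sign of the complex Hessian of $-\log r_K$. Determining $\eta$ is the main open problem.

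The peak-limited cases of [1] are not treated here, since an upper bound on the waveform has no simple description in terms of the $\alpha_j$.

## Appendix A: Proofs of Lemmas 1 and 3

*Lemma 1(a).* Every strictly positive $P$ is uniquely $x|Q(e^{i\theta})|^2$, with $x>0$ and $Q$ stable with constant term one. Thus $z^KP=(xQ)\tilde Q$ on the unit circle, where $\tilde Q$ is monic.

Treat $a$ and $\bar a$ as independent variables. The map $(x,a)\mapsto xQ$ has Jacobian $x^K$. The differential of $(xQ,\tilde Q)\mapsto xQ\tilde Q$ is a Sylvester matrix, whose determinant has modulus $x^Kr_K(Q)$. Hence $dc_0\prod_{k\ge1} d^2c_k=x^{2K}r_K(Q)\,dx\,da$.

Since $c_0=x\|Q\|^2$, integrating $e^{-c_0}$ over the cone gives
$$(2K)!\,V_K=\iint x^{2K}r_K(Q)e^{-x\|Q\|^2}dx\,da .$$
Integration over $x$ gives the first formula. The substitution $q=q_0Q$, $x=|q_0|^2$ gives the second.

*Lemma 1(b).* On the circle $|\tilde q|=|q|$, so the map and its inverse preserve stability by Rouché's theorem. The pair $(q,\tilde q)$ is transformed by a $2\times2$ matrix of determinant one, which preserves the resultant. As a real-linear map, it has eigenvalues $(1\pm|\varepsilon|)/\sqrt{1-|\varepsilon|^2}$ with equal multiplicities, so it preserves volume. The last identity follows from the definition of $r_K$.

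*Lemma 1(c).* The bijection is the Schur–Cohn criterion [8]. By (b) and homogeneity, $r_j(Q_j)=(1-|\alpha_j|^2)^jr_{j-1}(Q_{j-1})$. The top coefficient of $Q_j$ is $\alpha_j$. The $j-1$ middle coefficients transform by $a_k\mapsto a_k+\alpha_j\bar a_{j-k}$, with real determinant $(1-|\alpha_j|^2)^{j-1}$. Multiplying these factors proves (c).

*Lemma 3.* Put $D=U-U'$, and write $U+Z^{(v+\delta)}=(U'+Z^{(v)})+(D+Z^{(\delta)})$. Data processing and the chain rule bound the left side of the lemma by
$$I(U;U'+Z^{(v)})+\sum_jI(D_j;D_j+Z_j^{(\delta)}).$$
Rescale so that $\delta=1$, and let $D_j'$ be the integer nearest to $D_j$. Then $|D_j'|\le2|D_j|$ and $(D_j-D_j')^2\le|D_j|/2$. With $u_j=\mathrm E|D_j|$, the $j$th term is at most
$$H(D_j')+\tfrac12\mathrm E(D_j-D_j')^2\le\gamma(2u_j)+2u_j\log2+u_j/4\le\Delta(u_j).$$
Since $\Delta$ is increasing and concave, the lemma follows. ∎

## Appendix B: Proof of Theorem 2

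By Theorems 1 and 3, $\eta_K$ is bounded above and away from zero. Fix a nonnegative Schwartz function $\chi$ with integral one and spectrum in $[-1,1]$, and put $\chi_L(t)=\chi(t/L)/L$.

For large $K$, let $L=\sqrt K$, and let $T$ be the least integer with $K/T+1/L\le1/2$. Then $T\ge N$ and $T/N\to1$. The window $w=\mathbf 1_{[0,T]}*\chi_L$ is nonnegative and satisfies $\sum_mw(t-mT)=1$.

Take independent copies $P_m$ of the maximizer in Lemma 2 with mean $s$, regarded as $T$-periodic functions of $t$. Define
$$X(t)=\sum_{m\in\mathbb Z}P_m(t)\,w(t-mT).$$
Almost surely $\max P_m=O(1+|m|)$, so the series converges locally uniformly and as a tempered distribution. Its spectrum lies in $[-\frac12,\frac12]$, it is nonnegative, and $\mathrm EX(t)=s$. Thus $X$ is admissible.

Let $U$ and $U'$ be the samples of $P_0$ and $X$ at $j=0,\dots,T-1$. Then
$$\mathrm E\|U-U'\|_1\le2s\sum_{j=0}^{T-1}(1-w(j))=O(sL)=o(T).$$
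Since $T\ge N$, observing $U+Z^{(1+\delta)}$ is equivalent to observing the $N$ equally spaced samples of $P_0$ in white noise of variance $(1+\delta)N/T\le1+\delta$. Lemma 3, Lemma 2, and the entropy power inequality give, for fixed $s$ and $\delta$,
$$\frac1TI(P_0;Y_0,\dots,Y_{T-1})\ge\frac12\log\Big(1+\frac{\eta_Ks^2}{1+\delta}\Big)-o(1)\qquad(K\to\infty).$$

The $P_m$ are independent, so $I_n$ is at least the sum of the corresponding mutual informations over all complete blocks in $[-n,n]$. These terms are equal. Hence the left side above is a lower bound on $\liminf I_n/(2n+1)$. Let $K\to\infty$ along a sequence with $\eta_K\to\overline\eta$, and then let $\delta\to0$. ∎

## Appendix C: Proof of Lemma 4

### An inequality for a holomorphic quadratic

Let $\varphi$ be smooth on $\mathbb C^K$, with $\varphi-\|z\|^2$ plurisubharmonic. In this subsection, other norms and adjoints refer to $L^2(e^{-\varphi})$. We use two standard facts: Hörmander's estimate and the Morrey–Kohn–Hörmander inequality [10], [13, Ch. VIII].

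**(H1)** If $f\in L^2$ is orthogonal to all holomorphic functions in $L^2$ and $\bar\partial f\in L^2$, then $\|f\|\le\|\bar\partial f\|$.

**(H2)** If $\beta=\sum_k\beta_k\,d\bar z_k$ is in the domains of $\bar\partial$ and $\bar\partial^*$, then
$$\sum_k\big(\|\bar\partial\beta_k\|^2+\|\beta_k\|^2\big)\le\|\bar\partial\beta\|^2+\|\bar\partial^*\beta\|^2 .$$

**Lemma 5.** Suppose also that $\varphi\ge\|z\|^2$ and that $\varphi$ is invariant under the rotations $z_k\mapsto e^{ik\theta}z_k$. Put
$$B=\sum_{k=1}^{K-1}z_kz_{K-k},\qquad R=\sum_{k=1}^{K-1}|z_k|^2 .$$
Then $\int|B|^2e^{-\varphi}\le2\int Re^{-\varphi}$.

*Proof.* Say that a function or form has weight $m$ if the rotation multiplies it by $e^{im\theta}$. Holomorphic functions have no components of negative weight. Every $L^2$ function of negative weight is therefore orthogonal to them.

The function $u=\bar B$ has weight $-K$, so $u\perp\ker\bar\partial$. By (H1), $\bar\partial$ has closed range on functions. Hence $u=\bar\partial^*\beta$ for a unique $\beta$ in that range, and $\bar\partial\beta=0$. Rotations commute with both operators, so uniqueness shows that $\beta$ has weight $-K$.

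Thus $\beta_k$ has weight $k-K$, which is negative for $k<K$. Applying (H2), and then (H1) to these components, gives
$$\|u\|^2\ge2\sum_{k<K}\|\beta_k\|^2 .$$
Since $u$ does not depend on $z_K$,
$$\|u\|^2=\langle\bar\partial u,\beta\rangle=\sum_{k<K}\langle2\bar z_{K-k},\beta_k\rangle\le2\Big(\int Re^{-\varphi}\Big)^{1/2}\frac{\|u\|}{\sqrt2}.$$
This is the claim. ∎

### The recursion

Define $B$ and $R$ as above with $q_k$ in place of $z_k$. Put
$$x=|q_0|^2,\qquad y=|q_K|^2,\qquad \omega=q_0q_K,\qquad d\nu_\kappa=r_K(q)e^{-R-\kappa y}dq\quad(\kappa\ge1).$$

*Step 1: applying Lemma 5.* Fix $q_0\ne0$ and expand $\log(q(z)/q_0)=\sum_{k\ge1}b_kz^k$. Each $b_k$ is a holomorphic polynomial of weight $k$ in $q_1,\dots,q_K$. For stable $q$, we have $b_k=-\frac1k\sum_iz_i^k$, and so
$$\exp\Big(-\sum_kk|b_k|^2\Big)=x^{-K}r_K(q).$$
If $q$ has a zero in the open unit disc, the sum diverges and the identity still holds. The remaining $q$ form a null set.

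Apply Lemma 5 with $\varphi=R+\kappa y+\sum_{k\le n}k|b_k|^2$, and let $n\to\infty$ by dominated convergence. Integrating over $q_0$, we obtain
$$\int h(x)(2R-|B|^2)\,d\nu_\kappa\ge0 \tag{1}$$
for every bounded $h\ge0$ of bounded support.

*Step 2: integration by parts.* Let $\mathcal D=\sum_{k=0}^K\bar q_{K-k}\,\partial/\partial q_k$. Differentiating the invariance in Lemma 1(b) at $\varepsilon=0$ gives $\int(\mathcal DF)\,r_K\,dq=0$ for every Schwartz function $F$. Direct calculation gives
$$\mathcal Dx=\mathcal Dy=\bar\omega,\qquad \mathcal DR=\bar B,\qquad \mathcal DB=2R,\qquad \mathcal D\omega=x+y .$$

Given $0\le f\in C_c^\infty(0,\infty)$, put $h(x)=\int_x^\infty e^{\kappa(x-t)}f(t)\,dt$. Then $h\ge0$ and $\kappa h-h'=f$. Taking $F=Bh(x)e^{-R-\kappa y}$ and using (1),
$$\int f(x)\,\bar\omega B\,d\nu_\kappa=\int h(x)(2R-|B|^2)\,d\nu_\kappa\ge0 . \tag{2}$$

Now let $0\le h\in C_c^\infty(0,\infty)$ be arbitrary, and take $F=\omega\,x^{-1}h(x)e^{-R-\kappa y}$. Using the complex conjugate of (2) with $f=h/x$,
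$$\int\big[h-(\kappa h-h')y\big]\,d\nu_\kappa=\int\frac{h}{x}\,\omega\bar B\,d\nu_\kappa\ge0 . \tag{3}$$

*Step 3: removing the top coefficient.* The left side of (3) is the derivative in $\kappa$ of
$$\Lambda(\kappa)=\int(\kappa h-h')\,d\nu_\kappa .$$
Thus $\Lambda(1)\le\lim_{\kappa\to\infty}\Lambda(\kappa)$.

We have $\Lambda(1)=\pi\int(h-h')p_K\,dx$. As $\kappa\to\infty$, the measure $\kappa e^{-\kappa|q_K|^2}d^2q_K$ tends to a point mass $\pi$ at zero. By Lemma 1(b), $\Lambda(\kappa)\to\pi^2\int xh\,p_{K-1}\,dx$. Hence
$$\int(h-h')p_K\,dx\le\pi\int xh\,p_{K-1}\,dx .$$
This says that $(e^xp_K)'\le\pi xe^xp_{K-1}$ as distributions on $(0,\infty)$. Since $p_K$ is continuous and $p_K(0)=0$, integration proves Lemma 4. ∎

## Appendix D: Proof of Theorem 4

Fix an admissible $X$, a number $A\ge1$, and $\delta\in(0,1)$. All $o(\cdot)$ terms refer to $n\to\infty$.

*Step 1: reduction to a polynomial.* We have $X=X*\phi$ for any Schwartz function $\phi$ whose Fourier transform equals one near the band. The power constraint therefore gives $\mathrm EX(t)=O(1+|t|)$.

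With $\chi$ as in Appendix B, set
$$L=\sqrt n,\qquad b=\lceil n^{3/4}\rceil,\qquad T=2n+4b+1,\qquad w=\mathbf 1_{[-n-b,\,n+b]}*\chi_L,$$
and define
$$P(t)=\sum_{m\in\mathbb Z}(Xw)(t+mT).$$
Almost surely, $Xw$ is integrable with spectrum in $|f|\le\frac12+\frac1L$. So $P$ is a nonnegative trigonometric polynomial of period $T$ and degree at most $K$, where $K$ is any integer with
$$T\big(\tfrac12+\tfrac1L\big)\le K=n+o(n). \tag{4}$$

For every $p\ge1$, we have $1-w(t)=O((L/b)^p)$ on $|t|\le n$, and $w(t)=O\big((L/(|t|-n-b))^p\big)$ on $|t|\ge n+2b$. Since $L/b\le n^{-1/4}$, taking $p$ large gives
$$\max_{|j|\le n}\mathrm E|X(j)-P(j)|\to0,\qquad \mathrm Ec_0(P)=\frac1T\mathrm E\int Xw\le s+o(1).$$

Let $\Xi$ be an independent stationary Gaussian trigonometric polynomial of period $T$ and degree $K$. Give its $k$th coefficient variance $(1-\delta)/T$ for $|k|<T-K$, and half that variance for $T-K\le|k|\le K$. Each residue class modulo $T$ then has total variance $(1-\delta)/T$. Thus any $T$ consecutive integer samples of $\Xi$ are i.i.d. with variance $1-\delta$.

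Lemma 3 and data processing give
$$I_n\le h(P+\Xi)-h(\Xi)+o(n). \tag{5}$$
Only $o(n)$ variances were halved, and $N/T\to1$. Therefore $h(\Xi)=\frac N2\log(2\pi e(1-\delta))+o(n)$.

*Step 2: restoring nonnegativity.* Put $\zeta_j=\max_{|t-j|\le1/2}|\Xi(t)|$. Then $\zeta_j^2\le2\int_{|t-j|\le1/2}(\Xi^2+\Xi'^2)$. The variances of $\Xi(t)$ and $\Xi'(t)$ are at most $1$ and $4\pi^2$. Hence $\mathrm E\zeta_j\le c_1$ for an absolute constant $c_1$.

The Fejér kernel
$$F(t)=\Big(\frac{\sin(\pi(K+1)t/T)}{(K+1)\sin(\pi t/T)}\Big)^2$$
has degree $K$ and mean $1/(K+1)$. For large $n$, it is at least $1/2$ on $|t|\le1/2$. Therefore
$$S(t)=2A\sum_{j=0}^{T-1}\lceil\zeta_j/A\rceil\,F(t-j)$$
satisfies $S\ge|\Xi|$ and $\mathrm Ec_0(S)\le4(A+c_1)$.

The polynomial $S$ is a discrete random variable. Since $\lceil\zeta_j/A\rceil-1$ is a nonnegative integer with mean at most $c_1/A$, we have $H(S)\le T\gamma(c_1/A)$. Also,
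$$h(P+\Xi)\le h(P+\Xi\mid S)+H(S)\le h(P+\Xi+S)+H(S).$$
The polynomial $P+\Xi+S$ is nonnegative. Lemma 2 and (5) now give, with $c=4(1+c_1)$,
$$\frac{I_n}{2n+1}\le\frac12\log\frac{\eta_K(s+cA)^2}{1-\delta}+\gamma(c/A)+o(1).$$

Every large $n$ has a $K$ satisfying (4), which gives the bound on $\overline{\mathcal C}$ after $\delta\to0$. Conversely, every large $K$ satisfies (4) for a suitable $n$. Taking $K$ along a sequence with $\eta_K\to\underline\eta$ gives the bound on $\underline{\mathcal C}$. ∎

## Appendix E: Proof of Proposition 1

*Lower bound.* Put $J(x)=1+\epsilon(6x^2-6x+1)$ and
$$g(t)=\frac{\big|\int_0^1J(x)e^{i\pi xt}dx\big|^2}{2\int_0^1J^2}.$$
This pulse is nonnegative, bandlimited, and $O(t^{-2})$, with integral one. Uniformly for $0\le\xi<1$,
$$\hat g(\xi/2)=\frac{\int_0^{1-\xi}J(x)J(x+\xi)\,dx}{\int_0^1J^2}=(1-\xi)\big[1+2\epsilon\xi(2\xi-1)+O(\epsilon^2)\big].$$
Thus $\log\mathcal G=-2+2\epsilon/3+O(\epsilon^2)$, which exceeds $-2$ for small $\epsilon>0$. Exponential symbols of mean $s$ give $\eta_{\rm PAM}\ge e\mathcal G/(2\pi)>1/(2\pi e)$.

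*Upper bound.* Rescale so that $s=1$. Let $a$ be the integral of the negative part of $g$, so that $\|g\|_1=1+2a$. Hörmander and Bernhardsson [14] proved that $\|g\|_\infty\le0.541\|g\|_1$ for integrable functions with spectrum in $[-\frac12,\frac12]$. By Jensen's inequality and Parseval's identity,
$$\mathcal G\le\|g\|_2^2\le0.541(1+2a)^2 .$$

Let the symbols have essential infimum $\ell$ and essential supremum $\ell+u$. By independence, any finite set of symbols can be simultaneously close to prescribed endpoints. Nonnegativity of the waveform therefore forces $\ell$ to be finite and, after averaging over $t\in[0,1]$, gives $d+\ell\ge au$. Here $u=\infty$ is possible only if $a=0$, and then $au$ is read as zero.

The power constraint now yields $\mathrm E(X_0-\ell)\le1-au$. Comparison with the density proportional to $e^{-x}$ on $[0,u]$ gives
$$e^{h(X_0)}\le(1-e^{-u})\,e^{1-au}.$$

Finally, $(1+2a)(1-e^{-u})e^{-au}\le1$. For $u\ge2$ this is immediate. For $u<2$, the maximum over $a$ equals
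$$\frac2e\cdot\frac{\sinh(u/2)}{u/2}\le\frac2e\sinh1<1 .$$
Hence $\eta_{\rm PAM}\le0.541\,e/(2\pi)<0.235$. ∎

## References

[1] J. Zhou and W. Zhang, "On the capacity of bandlimited optical intensity channels with Gaussian noise," *IEEE Trans. Commun.*, vol. 65, 2017; arXiv:1702.03510.

[2] S. Hranilovic and F. R. Kschischang, "Capacity bounds for power- and band-limited optical intensity channels corrupted by Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[3] A. Lapidoth, S. M. Moser, and M. A. Wigger, "On the capacity of free-space optical intensity channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] R. You and J. M. Kahn, "Upper-bounding the capacity of optical IM/DD channels with multiple-subcarrier modulation and fixed bias using trigonometric moment space method," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[5] Y. Wang, J. Zhou, and W. Zhang, "Capacity bounds for bandlimited Gaussian channels with peak-to-average-power-ratio constraint," arXiv:1805.11898.

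[6] S. Haghighatshoar, P. Jung, and G. Caire, "Capacity and degree-of-freedom of OFDM channels with amplitude constraint," arXiv:1605.02495.

[7] M. Peleg and S. Shamai, "On the capacity of the peak limited and band limited channel," *Entropy*, vol. 26, 2024.

[8] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*. American Mathematical Society, 2005.

[9] R. Killip and I. Nenciu, "Matrix models for circular ensembles," *Int. Math. Res. Not.*, 2004.

[10] L. Hörmander, "$L^2$ estimates and existence theorems for the $\bar\partial$ operator," *Acta Math.*, vol. 113, 1965.

[11] B. Berndtsson, "Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions," *Math. Ann.*, vol. 312, 1998.

[12] D. Cordero-Erausquin, M. Fradelizi, and B. Maurey, "The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems," *J. Funct. Anal.*, vol. 214, 2004.

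[13] J.-P. Demailly, *Complex Analytic and Differential Geometry*. Online book, 2012.

[14] L. Hörmander and B. Bernhardsson, "An extension of Bohr's inequality," in *Boundary Value Problems for Partial Differential Equations and Applications*. Masson, 1993.
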